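\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\coker}{\operatorname{coker}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Flux polynomials of quadriculated annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_A(p,q)$ count the domino tilings of a quadriculated annulus by flux and volume. Saldanha and Tomei proved that its non-zero roots in $p$ are roots of unity when $q=-1$ and negative when $q>0$. We sharpen both statements. For $q=-1$ we determine exactly which polynomials occur. For complex $q$ near the positive axis we confine the roots to an optimal sector, by means of a zero-free region valid for all planar bipartite graphs with complex weights.
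\end{abstract}

\section{Introduction}

Glue finitely many unit squares side to side to obtain an annulus $A$, with four squares around each interior vertex and any number $n_v$ of squares around a boundary vertex $v$. Following Saldanha and Tomei (\cite{ST}), we call $A$ a {\it quadriculated annulus}. Its squares are always black and white, in equal numbers, and neighbors have different colors. We draw $A$ topologically in the plane; it need not be a region of the standard grid. The {\it curvature} of $A$ is the sum $\kappa$ of the numbers $2-n_v$ along the outer boundary. It is $0$ for a straight cylinder and $4$ for a region of the grid.

The graph $G_A$ has a vertex for each square and an edge, oriented from black to white, for each interior side. Domino tilings are its perfect matchings. Its bounded faces are the {\it small holes}, one for each interior vertex of $A$, and the {\it large hole}. Fix a tiling $t_0$. For any tiling $t$, the cycle $t-t_0$ is a unique integer combination of the counterclockwise boundaries of the holes. The coefficient of the large hole is the {\it flux} $\phi(t)$, and the other coefficients add up to the {\it volume} $\nu(t)$. Reading tilings as bijections from black to white squares, let $\sigma(t)$ be the sign of $t\circ t_0^{-1}$. The {\it $q$-flux} and {\it signed flux polynomials} are
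\[ \Phi_A(p,q)=\sum_t p^{\phi(t)}q^{\nu(t)},\qquad
\Phi_A^-(p)=\sum_t\sigma(t)\,p^{\phi(t)}; \]
both are $0$ if there are no tilings. If the boundary of the large hole has length $2\ell$, then $\Phi_A^-(p)=\Phi_A((-1)^{\ell+1}p,-1)$ (see \cite{ST}, Section 4). A {\it wall} is a simple closed path of sides which turns alternately left and right and encloses as many black as white squares.

\begin{theo}[Saldanha--Tomei]
\label{theo:ST}
Let $A$ admit a tiling. For $q>0$ the non-zero roots of $\Phi_A(\cdot,q)$ are negative, and they are distinct if $A$ has no walls. If $\Phi_A^-\ne0$, its non-zero roots are roots of unity.
\end{theo}

The last assertion is derived in \cite{ST} from a theorem of Deift and Tomei (\cite{DT}): the signed count of tilings of a disk is $0$ or $\pm1$. It leaves open which products of cyclotomic polynomials occur. We give the complete list. The symbol $\doteq$ denotes equality up to a sign and a power of the variable.

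\begin{theo}
\label{theo:minus}
Let $A$ have curvature $\kappa$ and assume $\Phi_A^-\ne0$.
\begin{enumerate}[\rm (a)]
\item If $\kappa$ is even, there are integers $k,g\ge1$ and a sign $\epsilon$ such that
\[ \Phi_A^-(\epsilon p)\doteq\frac{(p^k-1)^g}{p-1}. \]
\item If $\kappa$ is odd, there are integers $a,b\ge0$ with $|a-b|\le1$ such that
\[ \Phi_A^-(p)\doteq(p-1)^a(p+1)^b. \]
\end{enumerate}
Conversely, for every integer $\kappa$, each polynomial in the corresponding list, as well as $0$, arises from a tileable annulus of curvature $\kappa$.
\end{theo}

Thus $p^2+1$, for instance, never occurs. The number of possibilities in degree $d$ is at most one more than twice the number of divisors of $d+1$. The parameters are found by following diagonals in $A$, without counting any tilings (Theorem \ref{theo:product}).

Our second result extends the statement about negative roots to complex $q$.

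\begin{theo}
\label{theo:sector}
Let $A$ have $N$ interior vertices and admit tilings, with extreme fluxes $f_{\min}$ and $f_{\max}$. Let $q=|q|e^{i\theta}\ne0$, with $N|\theta|<\pi$. Then $\Phi_A(\cdot,q)$ has exactly $f_{\max}-f_{\min}$ non-zero roots, counted with multiplicity, and each has the form
\[ -r\,e^{-i\eta N\theta},\qquad r>0,\quad 0\le\eta\le1. \]
For $N\theta\ne0$, no smaller closed interval for $\eta$ works for all $A$ and $|q|$.
\end{theo}

This follows from a fact which involves neither squares nor annuli. Let $G$ be a connected bipartite graph embedded in the sphere, possibly with multiple edges, and with at least one perfect matching. It is {\it elementary} if every edge belongs to a perfect matching. A {\it weight} $\omega$ assigns a non-zero complex number to each edge, oriented from black to white, and extends multiplicatively to integer combinations of edges. Set
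\[ Z(\omega)=\sum_t\omega(t),\qquad
\Theta(\omega)=\sum_f|\arg\omega(\partial f)|. \]
Here $t$ runs over the perfect matchings, $f$ runs over all faces, and $\arg$ takes values in $(-\pi,\pi]$.

\begin{theo}
\label{theo:angle}
If $\Theta(\omega)<2\pi$, then $Z(\omega)\ne0$. If $G$ is elementary and $\Theta(\omega)=2\pi$, then $Z$ and its differential do not both vanish at $\omega$.
\end{theo}

There is no condition on the moduli of the weights or on the size of $G$. The constant is optimal, since each negative root in Theorem \ref{theo:ST} is a zero with $\Theta=2\pi$. The theorem covers lozenge tilings and planar surfaces with several holes; both lozenges and polynomials in several flux variables are proposed for study in \cite{ST}.

For $q>0$, the strongest extension of Theorem \ref{theo:ST} known to us is due to Pylyavskyy (\cite{P}), who settled conjectures of Galashin and Pylyavskyy (\cite{GP}). He proved that, for any bipartite graph in an annulus, the Toeplitz minors of the coefficients of the flux polynomial are polynomials in the edge weights with non-negative coefficients. In particular, the roots are negative for positive weights. This consequence is the case of Theorem \ref{theo:angle} in which only two faces contribute to $\Theta$. Our theorem lets every face contribute, and shows that the roots are simple for elementary graphs; it does not give the coefficientwise statement. Kenyon (\cite{Ke}, Theorem 3.1) proved a related result on distinct roots for Laplacians of strip graphs. For $q=-1$ we know of no previous sharpening of Theorem \ref{theo:ST}.

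The proof of Theorem \ref{theo:minus} identifies the cokernel of an adjacency matrix with the reduced homology of a graph of diagonals. This graph embeds in a torus, where disjoint essential curves are parallel. Diagonals were used in \cite{ST2} to study adjacency matrices of disks over $\ZZ$. Our graph is a variant of the billiard paths which Barkley and Liu (\cite{BL}) relate to the kernel modulo $2$, and which Hemmer (\cite{H}) relates to the integer cokernel for Young diagrams. The polynomials in item (a) are also the torsions of sutured solid tori (\cite{FJR}), although we do not use that theory.

The proof of Theorem \ref{theo:angle} turns a null vector of a Kasteleyn matrix into a family of closed polygons and adds up their angles. Such polygons, and the reading of Kasteleyn's signs as a condition on angles, appear for positive weights in \cite{KS} and \cite{KLRR}.

Section 2 describes the graph of diagonals and Section 3 computes $\Phi_A^-$ from it. The examples in Section 4 complete the classification. Theorem \ref{theo:angle} is proved in Section 5, independently of the preceding sections, and applied in Section 6.

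\section{Topology of diagonals}

The {\it diagonal graph} $\Gamma$ of $A$ has the same vertices as $A$. Its edges are the two diagonals of each white square, together with those sides of black squares which lie in $\partial A$. The two diagonals of a square are regarded as passing over each other without meeting. At an interior vertex of $A$, the graph $\Gamma$ has degree $2$ and goes straight.

Let $A^\infty$ be the universal cover of $A$, let $\Gamma^\infty$ be its diagonal graph, and let $\tau$ be the deck transformation given by one counterclockwise turn. The winding numbers of the closed walks in a component $C$ of $\Gamma$ form a group $k(C)\ZZ$, and we call $k(C)\ge0$ the {\it period} of $C$. The powers of $\tau$ permute the components of $\Gamma^\infty$ above $C$ transitively, with stabilizer generated by $\tau^{k(C)}$. A {\it circuit} is a simple closed curve in a graph.

\begin{lemma}
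\label{lemma:circuit}
If no period is zero, then each component of $\Gamma$ contains exactly one circuit. Its winding number is, up to sign, the period.
\end{lemma}

\begin{pf}
Suppose $A$ has $V$ vertices, $n$ squares of each color, and $E'$ boundary sides belonging to black squares. Every other side belongs to exactly one white square, so
\[ 0=\chi(A)=V-(4n+E')+2n=V-(2n+E')=\chi(\Gamma). \]
No component is a tree, so each has Euler characteristic at most $0$. Hence each has Euler characteristic $0$.
\end{pf}

The interior of $A$ is flat. Following the outer boundary, we see that parallel transport around the annulus is a rotation by $\pm\kappa\pi/2$. If $\kappa$ is even, the diagonals can therefore be divided consistently into two parallel families, {\it rising} and {\it falling}. If $\kappa$ is odd, this can be done in the double cover $A^2$, whose deck transformation interchanges the families.

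\begin{prop}
\label{prop:periods}
Assume that no period is zero. If $\kappa$ is even, all periods are equal. If $\kappa$ is odd, every period is $1$ or $2$.
\end{prop}

\begin{pf}
Let $\kappa$ be even. Glue two copies of $A$ along their boundaries to form a torus $T$. Draw the rising edges of $\Gamma$ in the first copy, the falling edges in the second, and the remaining edges in the common boundary. The two edges at an interior vertex go to the same copy, and the two diagonals of a square go to different copies. We have thus embedded $\Gamma$ in $T$.

The circuits of Lemma \ref{lemma:circuit} become disjoint simple closed curves. They are non-trivial in $H_1(T)$, since their images under the folding map $T\to A$ are non-trivial. Such curves represent primitive classes with intersection number zero, so their classes agree up to sign. Hence so do their winding numbers.

Let $\kappa$ be odd, and construct $T$ from $A^2$, whose periods are also non-zero. Take as a basis of $H_1(T)$ a boundary component $\mu_0$ of $A^2$ and a generator $\mu_1$ of the kernel of the folding map. The deck transformation of $A^2$, followed by the exchange of the two copies, is a homeomorphism of $T$ which preserves the embedded graph. It fixes $\mu_0$, preserves the kernel and reverses orientation, so it takes $\mu_1$ to $-\mu_1$.

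Let $\pm(k\mu_0+l\mu_1)$, with $k>0$, be the common class of the circuits. Invariance gives $l=0$, and primitivity then gives $k=1$. Thus $\tau^2$ preserves every component of $\Gamma^\infty$, and every period of $A$ divides $2$.
\end{pf}

\section{Matrices and $-1$-counting}

Label the sides $e$ of each white square of $A$ with signs $\delta(e)$ which alternate around the square. In particular, every edge of $G_A$ receives a sign. Multiplying signs defines a homomorphism from the cycles of $G_A$ to $\{\pm1\}$. A small hole passes through two white corners, each contributing $-1$, so the homomorphism is trivial on small holes. Its value on a cycle of winding number $j$ is therefore $\epsilon^j$, for a sign $\epsilon=\epsilon(A)$. Explicitly, for any circuit $c$ of $G_A$ going around the annulus,
\begin{equation}
\label{eq:eps}
\epsilon=(-1)^{\text{number of white squares at which $c$ turns}}.
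\end{equation}

Let $R=\ZZ[x,x^{-1}]$, with $x$ acting as $\tau$. The free abelian groups $\mathcal B$ and $\mathcal W$ on the black and on the white squares of $A^\infty$ are free $R$-modules of the same rank. Define $D:\mathcal B\to\mathcal W$ by
\[ D(b)=\sum\delta(e)\,w, \]
where the sum runs over the neighbors $w$ of $b$ and $e$ is the common side. Choose bases by lifting each square of $A$. The terms in the expansion of $\det D$ correspond to tilings, and the term of $t$ divided by that of $t_0$ is $\sigma(t)(\epsilon x)^{\phi(t)}$. Hence
\begin{equation}
\label{eq:det}
\det D\doteq\Phi_A^-(\epsilon x).
\end{equation}

\begin{prop}
\label{prop:coker}
The $R$-module $\coker D$ is isomorphic to the reduced homology group $\widetilde H_0(\Gamma^\infty)$. In other words, there is an exact sequence
\[ 0\to\coker D\to\bigoplus_C R/(x^{k(C)}-1)\to R/(x-1)\to0, \]
where $C$ runs over the components of $\Gamma$ and $1$ is sent to $1$ from each summand.
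\end{prop}

\begin{pf}
Let $C_2\to C_1\to C_0$ be the cellular chain complex of $A^\infty$. Orient sides counterclockwise around black squares and clockwise around white squares. Define $\rho:C_1\to\mathcal W$ by $\rho(e)=\delta(e)w$ if $e$ is a side of the white square $w$, and by $\rho(e)=0$ if $e$ is a boundary side of a black square.

The map $\rho$ is onto. Its kernel $L$ is generated by the boundary sides of black squares and by the sums $e+e'$ of two consecutive sides of a white square. Also, $\rho\partial$ vanishes on white squares and equals $D$ on black squares. Thus
\[ \coker D\cong C_1/(L+\partial C_2). \]
Since $A^\infty$ is contractible, $\partial$ identifies $C_1/\partial C_2$ with the group of $0$-chains whose coefficients add to zero. Now $\partial(e+e')$ is the difference of the endpoints of a diagonal, and both diagonals of each white square arise in this way. So $\partial L$ is generated by the boundaries of the edges of $\Gamma^\infty$, and the quotient is $\widetilde H_0(\Gamma^\infty)$. All these maps commute with $\tau$.
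\end{pf}

\begin{theo}
\label{theo:product}
For every quadriculated annulus $A$,
\[ \Phi_A^-(\epsilon x)\doteq\frac1{x-1}\prod_C\bigl(x^{k(C)}-1\bigr). \]
In particular, $\Phi_A^-=0$ if and only if some period is zero.
\end{theo}

\begin{pf}
Let $M=\coker D$. If some period is zero, Proposition \ref{prop:coker} gives $M\otimes_R\QQ(x)\ne0$, and so $\det D=0$.

Otherwise $M$ is a free abelian group of finite rank, and the characteristic polynomial $P$ of $x$ acting on $M$ is the right hand side of the statement. The Smith normal form of $D$ over $\QQ[x,x^{-1}]$ gives $\det D=c\,x^jP$ with $c\ne0$. Since $P$ is monic, $c$ is an integer. If a prime $r$ divided $c$, then $D$ would be singular modulo $r$ and its cokernel $M/rM$ would be infinite, which it is not. Thus $c=\pm1$, and we conclude by (\ref{eq:det}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{theo:minus}, items (a) and (b)]
Since $\Phi_A^-\ne0$, no period is zero. Item (a) follows from Theorem \ref{theo:product} and Proposition \ref{prop:periods}: $g$ is the number of components of $\Gamma$ and $k$ is their common period.

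If $\kappa$ is odd, the same results give
\[ \Phi_A^-(\epsilon x)\doteq(x-1)^{j-1}(x^2-1)^h,\qquad j,h\ge0. \]
The only possible non-zero roots of $\Phi_A^-$ are therefore $\pm1$, and their multiplicities satisfy $m_\epsilon\ge m_{-\epsilon}-1$. Now interchange the two colors. This replaces $\Phi_A^-(p)$ by $\Phi_A^-(1/p)$, which preserves both multiplicities. It also replaces $\epsilon$ by $-\epsilon$, by (\ref{eq:eps}): since $\kappa$ is odd, a circuit around the annulus turns an odd number of times. Hence $m_{-\epsilon}\ge m_\epsilon-1$ as well.
\end{pf}

\begin{coro}
The signed count of the tilings of $A$ with a given flux is zero or, up to sign, a binomial coefficient.
\end{coro}

\begin{pf}
For $0\le j<kg$, the coefficient of $x^j$ in $(1-x^k)^g/(1-x)$ is $(-1)^{\lfloor j/k\rfloor}\binom{g-1}{\lfloor j/k\rfloor}$. The polynomials in item (b) are either of this form, with $k=2$ and $x=\pm p$, or powers of $p^2-1$.
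\end{pf}

\section{Corridors}

Fix $m\ge1$. A {\it straight piece} is a column of $m$ squares, whose {\it attachments} are its two vertical sides. A {\it corner piece} is an $m\times m$ block, whose attachments are two adjacent sides. A {\it corridor} is an annulus formed by joining an even number of pieces cyclically along attachments, with no two corner pieces consecutive. Number the vertices of each attachment $0,\ldots,m$, from the inner to the outer boundary.

Each piece has a reflection which exchanges its attachments and preserves its checkerboard coloring. The color patterns along attachments thus alternate from piece to piece, and a corridor can be bicolored. It splits into $m$ closed {\it lanes} of width one, so it is balanced and admits tilings. A corner piece contributes $1$ to $\kappa$ if its attachments meet on the inner boundary, and $-1$ otherwise.

In a straight piece, $\Gamma$ joins the vertices of one attachment to those of the other according to one of the permutations
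\[ \alpha=(0\;1)(2\;3)\cdots,\qquad\beta=(1\;2)(3\;4)\cdots \]
of $\{0,\ldots,m\}$. We get $\alpha$ if the first square is white and $\beta$ if it is black. The product $\gamma=\alpha\beta$ is a cycle of length $m+1$.

\begin{lemma}
The part of $\Gamma$ in a corner piece has $m+1$ components, each joining equally numbered vertices of the two attachments.
\end{lemma}

\begin{pf}
Place the piece at $[0,m]^2$ with its attachments on the axes. Let the white squares be those whose lower left vertex $(i,j)$ satisfies $i+j\equiv c\pmod2$. Take $0\le r\le m$. If $r\not\equiv c$, the segment $i+j=r$ is a component. If $r\equiv c$ and $r>0$, so is the polygonal path through
\[ (0,r),\ (m-r,m),\ (m-r+1,m),\ (m,m-r+1),\ (m,m-r),\ (r,0). \]
If $r=0\equiv c$, so is the main diagonal. These components contain all lines $|i-j|=r$ with $r\equiv c$ and all lines $i+j=r'$ with $r'\not\equiv c$, hence all vertices.
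\end{pf}

Define the {\it monodromy} of a corridor as the product of the permutations of its straight pieces, in order, starting from a base attachment. By the lemma, the components of $\Gamma$ correspond to the cycles of the monodromy, and the periods are the lengths of these cycles.

\medskip

\begin{pf}[Proof of Theorem \ref{theo:minus}, converse]
Take a corridor of width $m$ and curvature $\kappa$ with at least one corner piece. Inserting one straight piece on each side of a corner piece reverses the colors in that corner piece and in no other. A lane turns exactly once in each corner piece, so by (\ref{eq:eps}) this operation changes $\epsilon$. We may therefore prescribe $\epsilon$.

The number of straight pieces has the parity of $\kappa$. The monodromy is thus of the form $\gamma^r$ if $\kappa$ is even and $\gamma^r\alpha$ if $\kappa$ is odd. Inserting $2j$ straight pieces at the base attachment multiplies it by $\gamma^{\pm j}$ and preserves $\epsilon$ and $\kappa$. We may therefore also prescribe $r$ modulo $m+1$.

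For even $\kappa$ and $kg\ge2$, take $m=kg-1$ and $r=g$. The monodromy has $g$ cycles of length $k$, and Theorem \ref{theo:product} gives the polynomial in item (a). For odd $\kappa$, take $r=0$. We obtain $(x^2-1)^h$ if $m=2h$, and $(x-1)^{h-1}(x+1)^h$ if $m=2h-1$. With $x=\pm p$, these are all the non-constant polynomials in item (b).

The constants $1$ and $0$ remain. A corridor of width one has two tilings $t_0$ and $t_1$, named so that $\phi(t_1)=1$. In a long straight stretch, choose $N_0$ dominoes of $t_0$ and $N_1$ dominoes of $t_1$, far from each other. Glue a new domino along the outer side of each. The resulting annulus $A$ has the same curvature and $N_0+N_1$ interior vertices. Its tilings are obtained from the extensions of $t_0$ and $t_1$ by rotating some of the corresponding $2\times2$ blocks, so
\begin{equation}
\label{eq:bumps}
\Phi_A(p,q)=(1+q^{-1})^{N_0}+p\,(1+q)^{N_1}.
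\end{equation}
For $(N_0,N_1)=(0,1)$ we get $\Phi_A^-=1$, and for $(1,1)$ we get $\Phi_A^-=0$.
\end{pf}

\begin{coro}
Up to $\doteq$, the signed flux polynomials of annuli contained in the standard grid are exactly $0$ and $(p^k-1)^g/(p-1)$, with $k,g\ge1$. In the second case, the cokernel of the black-to-white adjacency matrix is $\ZZ/k\ZZ\oplus\ZZ^{g-1}$.
\end{coro}

\begin{pf}
Here $\kappa=4$. Take $\delta=-1$ on horizontal sides and $\delta=1$ on vertical sides. A circuit of $G_A$ crosses an even number of horizontal sides, so $\epsilon=1$ and only the stated polynomials can occur.

Consider the frame of width $m$ around an $a\times b$ rectangular hole. In its monodromy, the letters $\alpha$ and $\beta$ alternate along straight stretches and repeat across corners. Cancelling repeated letters leaves $\gamma^{\pm(a-b)}$. So $m=kg-1$ and $a-b=g$ realize any pair with $kg\ge2$. The examples (\ref{eq:bumps}) can be built on a frame of width one.

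Finally, Proposition \ref{prop:coker} gives
\[ \coker D\cong R/(1+x+\cdots+x^{k-1})\oplus\bigl(R/(x^k-1)\bigr)^{g-1}. \]
Set $x=1$. Since $\delta$ is trivial on cycles, $D$ then becomes the adjacency matrix, up to signs of rows and columns.
\end{pf}

\section{Angles and complex weights}

Let $G$ and $\omega$ be as in Theorem \ref{theo:angle}. Write $2\ell(f)$ for the length of the boundary walk of a face $f$. We use Kasteleyn's theorem (\cite{K}; see also \cite{Ku}) in the following form. There is a weight $s$ with values $\pm1$ such that $s(\partial f)=(-1)^{\ell(f)+1}$ for every face. Moreover, $\det K=\pm Z(\omega)$, with a sign independent of $\omega$, where the entry $K_{wb}$ is the sum of $s(e)\omega(e)$ over the edges joining the white vertex $w$ to the black vertex $b$.

\begin{lemma}
\label{lemma:face}
Let $F$ be a face of a connected subgraph $H$ of $G$, and let $v(F)$ be the number of vertices of $G$ in its interior. Then $s(\partial F)=(-1)^{\ell(F)+1+v(F)}$.
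\end{lemma}

\begin{pf}
Suppose the open disk $F$ contains $n_1$ edges and $n_2$ faces of $G$. Then $v(F)-n_1+n_2=1$ and $\sum_{f\subset F}\ell(f)=\ell(F)+n_1$. Since $\partial F=\sum_{f\subset F}\partial f$, we get $s(\partial F)=(-1)^{\ell(F)+n_1+n_2}$, as required.
\end{pf}

The next lemma is Fenchel's inequality for plane polygons.

\begin{lemma}
\label{lemma:polygon}
If the non-zero complex numbers $z_1,\ldots,z_d$ add to zero and $z_{d+1}=z_1$, then $\sum_{j=1}^d|\arg(z_j/z_{j+1})|\ge2\pi$.
\end{lemma}

\begin{pf}
The sum is the length of a closed path in the unit circle through the points $z_j/|z_j|$. If this length is less than $2\pi$, the image of the path is an arc, which is traversed at least twice and is therefore shorter than $\pi$. The $z_j$ then lie in an open half-plane bounded by a line through the origin, and cannot add to zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{theo:angle}]
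Suppose $Z(\omega)=0$ and take $u\ne0$ with $Ku=0$. For an edge $e$ with black end $b$, set $z_e=s(e)\omega(e)u(b)$. Let $H$ be a component of the graph formed by the edges with $z_e\ne0$. At a black vertex of $H$, the vector $u$ is non-zero and every edge of $G$ belongs to $H$. At a white vertex of $H$, the numbers $z_e$ with $e$ in $H$ add to zero.

Suppose $H$ has $B$ black vertices, $W$ white vertices and $E$ edges. Call a face $F$ of $H$ {\it even} or {\it odd} according to the parity of $v(F)$, and let $n_{\rm ev}$ and $n_{\rm odd}$ be the numbers of such faces.

A {\it corner} $c$ is a passage of the boundary walk of a face of $H$ through a white vertex, arriving by an edge $e$ and leaving by an edge $e'$. Its {\it angle} is
\[ a(c)=|\arg(-z_e/z_{e'})|=\pi-|\arg(z_e/z_{e'})|. \]
A white vertex of degree $d$ in $H$ has $d$ corners, given by the pairs of cyclically consecutive edges. By Lemma \ref{lemma:polygon}, their angles add to at most $(d-2)\pi$. Therefore
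\begin{equation}
\label{eq:upper}
\sum_c a(c)\le\pi(E-2W).
\end{equation}

Now multiply the ratios $-z_e/z_{e'}$ over the $\ell(F)$ corners of a face $F$. The values of $u$ cancel, and by Lemma \ref{lemma:face} the product is
\[ (-1)^{\ell(F)}s(\partial F)\,\omega(\partial F)
=(-1)^{1+v(F)}\prod_{f\subset F}\omega(\partial f). \]
The function $|\arg|$ is subadditive on products and invariant under inversion. For even $F$ it follows that
\[ \pi\le\sum_{c\text{ in }F}a(c)+\sum_{f\subset F}|\arg\omega(\partial f)|. \]
Let $\Theta_{\rm ev}$ be the contribution to $\Theta(\omega)$ of the faces of $G$ contained in even faces of $H$. Summing over even faces and using (\ref{eq:upper}), we get $\pi n_{\rm ev}\le\pi(E-2W)+\Theta_{\rm ev}$. Euler's formula $B+W-E+n_{\rm ev}+n_{\rm odd}=2$ turns this into
\begin{equation}
\label{eq:main}
\Theta(\omega)\ge\Theta_{\rm ev}\ge2\pi+\pi(W-B-n_{\rm odd}).
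\end{equation}

Let $t$ be any perfect matching of $G$. It matches the black vertices of $H$ to white vertices of $H$. Hence exactly $W-B$ edges of $t$ have one end in $H$ and the other outside $H$. Every odd face contains at least one of these edges, since its interior vertices cannot all be matched among themselves. Thus $W-B\ge n_{\rm odd}$, and (\ref{eq:main}) gives $\Theta(\omega)\ge2\pi$. This proves the first assertion.

Assume in addition that $G$ is elementary and $\Theta(\omega)=2\pi$. Then $\Theta_{\rm ev}=\Theta(\omega)$ and $W-B=n_{\rm odd}$. By the previous paragraph, no edge of any perfect matching joins $H$ to a vertex inside an even face. As $G$ is elementary, no edge at all does so. As $G$ is connected, even faces have no interior vertices.

Fix a face $f_0$ of $G$ with $\arg\omega(\partial f_0)\ne0$ and an edge $e_0$ on its boundary, with ends $b_0$ and $w_0$. These choices do not depend on $u$. Since $\Theta_{\rm ev}=\Theta(\omega)$, the face $f_0$ lies in an even face of $H$. So $b_0$ belongs to $H$, and $u(b_0)\ne0$.

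This holds for every non-zero $u\in\ker K$, so $\ker K$ has dimension one. Interchanging the colors preserves $\Theta$, and shows that a generator $u'$ of $\ker K^T$ satisfies $u'(w_0)\ne0$. The adjugate of $K$ is a non-zero multiple of $u\,(u')^T$, so the cofactor of the entry $(w_0,b_0)$ is non-zero. Up to sign, this cofactor is $\partial Z/\partial\omega(e_0)$.
\end{pf}

\section{Simple roots and $q$-counting, $q$ complex}

Let $G$ be a bipartite graph embedded in $\RR^2-\{0\}$, with a perfect matching $t_0$ and a positive weight $\omega$. Let $\phi(t)$ be the winding number of $t-t_0$ around the origin, and set $P_G(p)=\sum_t\omega(t)p^{\phi(t)}$.

\begin{prop}
\label{prop:simple}
The non-zero roots of $P_G$ are negative. They are simple if $G$ is connected and elementary, or if $G=G_A$ for an annulus $A$ without walls.
\end{prop}

\begin{pf}
Delete the edges which belong to no perfect matching. The components $G_j$ of the remaining graph are elementary, and $P_G=\prod P_{G_j}$. We first treat one component, which we call $G$.

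Let $n(e)$ be the signed number of crossings of $e$ with a generic ray from the origin, and set $\omega_p(e)=\omega(e)p^{n(e)}$. Then $Z(\omega_p)\doteq P_G(p)$. Only the faces containing $0$ and $\infty$ contribute to $\Theta$, so $\Theta(\omega_p)\le2|\arg p|$. By Theorem \ref{theo:angle}, a non-zero root $\lambda$ is negative and $\Theta(\omega_\lambda)=2\pi$. Moreover, the derivative of $Z$ with respect to the weight of some edge $e_0$ is non-zero at $\omega_\lambda$.

Let $Y(y,z)$ be the value of $Z$ when $p=\lambda\exp(y)$ and the weight of $e_0$ is further multiplied by $\exp(z)$. At the origin, $Y=0$ and $\partial Y/\partial z\ne0$. If $\lambda$ were a multiple root, the implicit function theorem would give zeros of $Y$ with $z=O(y^2)$ for all small $y$. For small purely imaginary $y\ne0$, such a zero would have
\[ \Theta\le2(\pi-|y|)+2|z|<2\pi, \]
which is impossible.

Finally, let $A$ have no walls. Any two tilings of $A$ with the same flux are joined by {\it flips}, that is, rotations of two dominoes filling a $2\times2$ block (\cite{STCR}; this is Theorem 7.1 in \cite{ST}). A flip takes place within one $G_j$ and preserves the flux there. Suppose that two of the $P_{G_j}$ were not monomials. Since their non-zero roots are negative, each would have two consecutive non-zero coefficients. We would obtain two tilings with the same total flux but different fluxes in some $G_j$, a contradiction. So at most one factor has non-zero roots.
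\end{pf}

We can now leave the positive axis.

\medskip

\begin{pf}[Proof of Theorem \ref{theo:sector}]
By conjugation, assume $\theta\ge0$. The boundaries of the holes form a basis of the cycles of $G_A$. Given $p\ne0$, there is thus a weight $\omega$ with value $q$ on each small hole and $p$ on the large hole. Its value on the unbounded face is $p^{-1}q^{-N}$, and $Z(\omega)=\omega(t_0)\Phi_A(p,q)$.

Let $p=|p|e^{i\psi}$ with $-\pi<\psi<\pi-N\theta$. Then
\[ \Theta(\omega)\le|\psi|+N\theta+|\psi+N\theta|
=2\max\{|\psi|,\,N\theta,\,|\psi+N\theta|\}<2\pi, \]
so $\Phi_A(p,q)\ne0$. Every non-zero root therefore has argument in $[\pi-N\theta,\pi]$, as claimed.

To count the roots, we show that the extreme coefficients do not vanish. For $p>0$, the function $q\mapsto p^{-f_{\min}}\Phi_A(p,q)$ has no zeros in the connected open set $\{q\ne0: N|\arg q|<\pi\}$. As $p\to0$, it converges locally uniformly to the coefficient of $p^{f_{\min}}$, which is positive at $q=1$. By Hurwitz's theorem, this coefficient has no zeros in that set. Letting $p\to\infty$ treats the coefficient of $p^{f_{\max}}$ in the same way.

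For optimality, take $N_0=0$ and $N_1=N$ in (\ref{eq:bumps}). The root is $-(1+q)^{-N}$, and $\arg(1+q)$ takes every value in $(0,\theta)$ as $|q|$ varies.
\end{pf}

Two consequences close the paper. The first describes how the roots in Theorem \ref{theo:ST} move with $q$.

\begin{coro}
Let $A$ be tileable and without walls, and let $\lambda_1(q)<\lambda_2(q)<\cdots$ be the non-zero roots of $\Phi_A(\cdot,q)$ for $q>0$. Then each $|\lambda_j(q)|$ is non-increasing and each $q^N|\lambda_j(q)|$ is non-decreasing.
\end{coro}

\begin{pf}
The roots are simple, so they extend analytically near any $q>0$, and
\[ \arg\bigl(-\lambda_j(qe^{i\theta})\bigr)=\theta\,q\lambda_j'(q)/\lambda_j(q)+O(\theta^2). \]
For small $\theta>0$ this lies in $[-N\theta,0]$. Hence $-N\le q\lambda_j'/\lambda_j\le0$.
\end{pf}

\begin{coro}
Let $S$ be a tileable bicolored quadriculated surface homeomorphic to a disk with $h$ holes, and let $\phi_j(t)$ be the winding number of $t-t_0$ around the $j$-th hole. For non-zero $p_1,\ldots,p_h$, the sum $\sum_t p_1^{\phi_1(t)}\cdots p_h^{\phi_h(t)}$ does not vanish if
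\[ |\arg p_1|+\cdots+|\arg p_h|+|\arg(p_1\cdots p_h)|<2\pi. \]
\end{coro}

\begin{pf}
Apply Theorem \ref{theo:angle} to a weight with value $1$ on the small holes and $p_j$ on the face containing the $j$-th hole of $S$.
\end{pf}

\end{document}
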